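\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ii}{{\rm i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Sharp Asymptotic Law for the Adiabatic Invariant of the Time-Dependent Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The accuracy of an adiabatic invariant depends on how the parameters are switched, and its leading term is usually calculated only for special switchings. We consider the oscillator $\ddot q+\Omega^2(t/T)q=0$ with an arbitrary ramp $\Omega$ of finite duration, assumed only to be measurable and to lie between two positive constants. Let $\mu^2$ be the variance of the final energy of an initially sharp ensemble. We prove that $\mu$ decays at a given rate if and only if one explicit Fourier integral $F(T)$ does, and that $F$ then gives the leading term of $\mu$. This holds for all regular rates that are $o(1/\log T)$, including all powers and stretched exponentials, and it fails at $1/\log T$. The WKB formula of Robnik and Romanovski is a special case and acquires a converse. For ramps of bounded variation, the action is an adiabatic invariant if and only if $F\to0$.
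\end{abstract}

\maketitle

When the parameters of an oscillator are varied over a long time $T$, its action $I$ is expected to change little, and the basic question is how the change behaves as $T\to\infty$. For the harmonic oscillator $I=E/\omega$ \cite{LL}. Since the change depends on the initial angle, Robnik and Romanovski \cite{RR,RR2} studied an ensemble with a single initial energy $E_0$ and a uniformly distributed angle. The final energy $E_1$ then follows an arcsine law \cite{RRS}, which is fixed by its variance $\mu^2$. By a WKB expansion they found the leading term of $\mu^2$, of order $T^{-2(m+1)}$, when the frequency is smooth during the process and joins its initial and final values with exactly $m$ continuous derivatives. The amplitude in their formula contains only derivatives at the two ends. It vanishes for infinitely smooth junctions, where the general results are upper bounds \cite{Lit,RS}, and it has no meaning for a rough frequency. Nor does the formula tell us which frequencies produce a given decay.

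We address these three points for the Newton equation
\be\label{newton}
\ddot q+\omega^2(t)q=0,\qquad \omega(t)=\Omega(t/T).
\ee
The {\em ramp} $\Omega(\lambda)$ is any measurable function that lies between two positive constants and equals $\omega_0$ for $\lambda<0$ and $\omega_1$ for $\lambda>1$. Ramps that agree almost everywhere are identified.

The problem is that of reflection above a barrier, for which first order perturbation theory gives a Fourier integral \cite{LL}. This integral need not be the leading term. Berry \cite{Berry} found that it dominates the multiple reflection series for a discontinuous derivative and for singularities $\exp(-|x|^{-n})$, whereas for analytic barriers all terms have the same order. The closest general theorems concern periodic Hill and Dirac operators, whose spectral gaps decay like the Fourier coefficients of the potential, in weighted $\ell^2$ norms \cite{KM,DM,Pos} and in some $\ell^\infty$ norms \cite{KMol}. Their starting assumption corresponds here to a square integrable $\Omega'$. Comparisons in the mean square, with Sobolev norms or mean oscillations of the coefficient, are given in \cite{KVZ,BD}.

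Our comparison is pointwise in $T$, goes in both directions, assumes no regularity, and reaches the rate at which it ceases to be true. We borrow shifted weighted Fourier norms from \cite{KM,DM}, the flattening of a weight near the origin from \cite{Pos}, and the use of the Riccati equation and of the transmission coefficient at complex energy from \cite{SWG,KVZ,BD}. The step that removes the regularity assumption is a descent from $T+\ii T$ to $T+\ii$ in the complex plane, controlled by Hilbert's inequality.

Taking the mass to be one, we have the Hamilton function $H=(p^2+\omega^2q^2)/2$. We use twice the accumulated phase as the independent variable and put
\be\label{xu}
x=2\int_0^\lambda\Omega,\qquad u(x)=\tfrac12\log\Omega(\lambda),\qquad f=u'.
\ee
The distribution $f$ is supported in $[0,L]$, where $L=x(1)$. With the convention $\hat f(\xi)=\int e^{-\ii\xi x}f\,dx$, the Fourier integral of the ramp is
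\be\label{F}
F(T)=\hat f(T)=\int\frac{d\Omega}{2\Omega}\,\exp\Big(-2\ii T\int_0^\lambda\Omega\Big).
\ee
The last form applies to smooth ramps. In general $F(T)=[ue^{-\ii Tx}]_{0-}^{L+}+\ii T\int_0^Lue^{-\ii Tx}dx$. Since $d\lambda/dx=e^{-2u}/2$, every $u$ with $|u|\le1/4$ that is constant on each side of $[0,1]$ comes from a ramp.

Hamilton's equations become
\be\label{qp}
q'=\tfrac12\zeta e^{-2u}p,\qquad p'=-\tfrac12\zeta e^{2u}q,
\ee
with $\zeta=T$. We allow $\zeta$ to be complex and define
\be
\begin{aligned}
a&=e^{\ii\zeta x/2}(e^uq+\ii e^{-u}p),\\
c&=e^{\ii\zeta x/2}(e^uq-\ii e^{-u}p).
\end{aligned}
\ee
We always take the solution with $(a,c)=(1,0)$ before the ramp. After the ramp it has the form $(a,c)=(\alpha(\zeta),\beta(\zeta)e^{\ii\zeta x})$, where $\alpha$ and $\beta$ are entire functions of exponential type. For smooth $u$,
\be\label{ac}
a'=fc,\qquad c'=\ii\zeta c+fa.
\ee
Hence $(|a|^2-|c|^2)'=2\kappa|c|^2$ for $\zeta=T+\ii\kappa$, which gives
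\begin{align}
|\alpha(T)|^2&=1+|\beta(T)|^2,\label{det}\\
|\alpha(T+\ii\kappa)|^2&=1+2\kappa\int_{-\infty}^\infty|c|^2dx\qquad(\kappa>0).\label{energy}
\end{align}

To pass to general $u$, fix a smooth $\varphi\ge0$ with support in $[0,1]$ and integral one, and put $\varphi_r(x)=\varphi(x/r)/r$ and $u_r=u*\varphi_r$ for $r\le1$. Then $u_r'$ is supported in $[0,L+1]$, and on the real axis $|F_r|\le|F|$ and $F_r\to F$ as $r\to0$. Gronwall's inequality for \eqref{qp} gives $\alpha_r\to\alpha$ and $\beta_r\to\beta$. Thus for every ramp \eqref{det} holds, and $|\beta|$ and $|F|$ are even on the real axis.

For a real trajectory, $Z=e^uq+\ii e^{-u}p$ satisfies $|Z|^2=2I$, and the transition map is
\be
\Phi:\ Z_0\mapsto Z_1=e^{-\ii TL/2}(\alpha Z_0+\beta^*Z_0^*).
\ee
Averaging over the angle of $Z_0$, we recover the exact relations of \cite{RR} in the form
\be\label{mu}
\frac{\bar I_1}{I_0}=1+2|\beta|^2,\qquad
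\frac{\mu^2}{E_0^2}=\frac{2\omega_1^2}{\omega_0^2}|\beta|^2(1+|\beta|^2).
\ee

We call
\be\label{W}
W(T)=e^{-\psi(T)}/\log T
\ee
an {\em admissible rate} if $\psi$ is concave for large $T$, $\psi\to\infty$ and $\psi/T\to0$. Examples are $1/(\log T\log\log T)$, $(\log T)^{-s}$ with $s>1$, $T^{-s}$ with $s>0$, and $T^s\exp(-kT^\gamma)$ with $k>0$ and $0<\gamma<1$. Our main result is the following.

{\em For every ramp and every admissible rate, as $T\to\infty$,
\be\label{iff}
\mu=O(W)\quad\Longleftrightarrow\quad F=O(W).
\ee
When these bounds hold, $\beta=F+o(W)$, and therefore
\be\label{main}
\frac{\mu^2}{E_0^2}=\frac{2\omega_1^2}{\omega_0^2}\,|F(T)|^2+o(W^2)
\ee
and $\bar I_1/I_0=1+2|F|^2+o(W^2)$.}

Before proving this we work out three models. First let $\Omega$ be of class $C^{n-1}$, $n\ge1$, and piecewise $C^{n+1}$, with jumps $J_j$ of $\Omega^{(n)}$ at finitely many points $\lambda_j$. Integration by parts gives
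\be
F=(\ii T)^{-n}\Big(\sum_j\frac{J_j\,e^{-\ii Tx(\lambda_j)}}{(2\Omega(\lambda_j))^{n+1}}+o(1)\Big).
\ee
If the only such points are $0$ and $1$, then \eqref{main} is the leading term found in \cite{RR}.

Next let $\chi$ be smooth and even, equal to one on $[-1,1]$ and zero outside $[-2,2]$, with $0\le\chi\le1$. Take $u=\chi(8x)x^{2m+1}\sin(1/x)$ for $x>0$ and $u=0$ otherwise. This ramp is of class $C^m$, and for $m=0$ its variation is infinite. The substitution $x=y/\sqrt T$ in $F=\ii T\hat u$ produces the phases $\sqrt T(y\pm1/y)$. The only stationary point is $y=1$ for the upper sign, and the rest is negligible by repeated integration by parts. Thus $|F|\sim\frac12\sqrt\pi\,T^{-m-1/4}$ and
\be\label{chirp}
\mu^2/E_0^2\sim\tfrac12\pi\,T^{-2m-1/2}.
\ee
So $m$ continuous derivatives alone do not ensure the decay $T^{-2(m+1)}$.

The third model is the standard $C^\infty$ switch
\be
\Omega=\omega_0+\frac{\omega_1-\omega_0}{1+e^{1/\lambda-1/(1-\lambda)}},\qquad0<\lambda<1,
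\ee
with $\omega_1>\omega_0$. In the integral for $F^*$ we lift the contour to a low trapezoid with base $[0,1]$ and base angles $\pi/4$. Inside it ${\rm Re}\,\Omega\ge\omega_0/2$, so ${\rm Im}\,x\ge\omega_0\,{\rm Im}\,\lambda$. The parts farther than $T^{-1/4}$ from the ends therefore contribute $O(\exp(-{\rm const}\,T^{3/4}))$. On the remaining part near $0$, where $\lambda=re^{\ii\pi/4}$, the integrand is
\[
\frac{e(\omega_1-\omega_0)}{2\omega_0\lambda^2}\exp\big[-e^{-\ii\pi/4}(r^{-1}+2\omega_0Tr)\big](1+o(1)).
\]
Laplace's method applies at $r=(2\omega_0T)^{-1/2}$. The other end gives $O(T^{1/4}e^{-2\sqrt{\omega_1T}})$ in the same way, which is negligible. Hence
\be\label{flat}
\frac{\mu^2}{E_0^2}\sim\frac{\pi e^2\omega_1^2(\omega_1-\omega_0)^2}{2\omega_0^4}\sqrt{2\omega_0T}\,e^{-4\sqrt{\omega_0T}}.
\ee
This is a stretched exponential of the kind found in \cite{Berry}, and it does not oscillate.

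We turn to the proof of \eqref{iff} and \eqref{main}. By \eqref{mu} we may replace $\mu$ by $\beta$ in \eqref{iff}. For a function $\Gamma$ with even modulus, define
\be
\begin{aligned}
dP_\kappa(\eta)&=\frac{\kappa\,d\eta}{\pi(\kappa^2+\eta^2)},\\
\av{\Gamma}_{T,\kappa}^2&=\int|\Gamma(T+\eta)|^2\,dP_\kappa(\eta),\\
D_\Gamma(T,\kappa)&=\sup_{R\ge\kappa}\ \av{\Gamma}_{T,R}\log(TR).
\end{aligned}
\ee
In $D_\Gamma$ we always take $T\ge e^4$ and $\kappa\ge1$. For bounded $\Gamma$,
\be\label{env}
D_\Gamma(T,1)\le4\sup_{\xi\ge\sqrt T}|\Gamma(\xi)|\log\xi+2\|\Gamma\|_\infty\frac{\log T}{T^{1/4}}.
\ee
Indeed, let $S=\max(T,R)$. The density of $P_R$ is at most $1/(\pi S)$ where $|T+\eta|\le S/2$. The set $|T+\eta|\le\sqrt S$ thus has measure at most $S^{-1/2}$, and it remains to use $\log(TR)\le4\log\sqrt S$.

By a {\em weight} we mean a continuous even function $\Psi\ge0$ with $\Psi(\xi+\xi')\le\Psi(\xi)+\Psi(\xi')$. The central estimate is this.

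{\em There are constants $\delta_0,C_0>0$, depending only on $L$, with the following property. If $\Psi$ is a weight, $\Gamma=e^\Psi|F|$ and $\delta=D_\Gamma(T,\kappa)\le\delta_0$, then
\be\label{key1}
\Big|\sqrt{|\alpha(T+\ii\kappa)|^2-1}-\av{F}_{T,\kappa}\Big|\le\frac{C_0\delta^3}{\log T}.
\ee
If moreover $\kappa=1$, then}
\be\label{key2}
e^{\Psi(T)}|\beta(T)-F(T)|\le\frac{C_0\delta^3}{\log T}.
\ee

The proof uses only the inequality $e^\Psi|F|\le\Gamma$, which $F_r$ inherits. We may therefore suppose that $f$ is smooth and supported in $[0,L+1]$, and let $r\to0$ afterwards. Throughout this proof $C$ denotes constants that depend only on $L$.

Take $\zeta=T+\ii\kappa$ for \eqref{key1}, and $\zeta=T$ with $\kappa=1$ for \eqref{key2}. Let $h_\zeta(x)$ be $e^{\ii\zeta x}$ on $[0,L+1]$ and zero elsewhere. Iterating \eqref{ac}, we write $g=fa$ as a uniformly convergent Volterra series $\sum g_n$, where
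\be\label{series}
g_0=f,\qquad g_n=f\cdot\big(h_0*[f\cdot(h_\zeta*g_{n-1})]\big).
\ee
For $\zeta=T$ we have $\beta(T)=\hat g(T)$. For $\zeta=T+\ii\kappa$ we have $\hat c(T+\eta)=\hat g(T+\eta)/(\kappa+\ii\eta)$, so that \eqref{energy} reads $|\alpha|^2-1=\av{\hat g}_{T,\kappa}^2$. Since $\hat g_0=F$, it is enough to bound $\sum_{n\ge1}\gamma_n(0)$ and $\sum_{n\ge1}\|\gamma_n\|_{L^2(P_\kappa)}$ respectively, where
\[
\gamma_n(\eta)=e^{\Psi(T+\eta)}|\hat g_n(T+\eta)|.
\]

Introduce the measure $d\nu_\kappa=d\eta/(\kappa+|\eta|)$ and the operator
\be
(K_\kappa v)(\eta)=\int\Gamma(T+\eta+\eta')\,v(\eta')\,d\nu_\kappa(\eta').
\ee
In both cases $|\hat h_0(\eta)|\le C/(1+|\eta|)$ and $|\hat h_\zeta(T+\eta)|\le C/(\kappa+|\eta|)$. In the Fourier transform of \eqref{series} at $T+\eta$, write the argument of $\hat h_0$ as $-\eta'$ and that of $\hat h_\zeta$ as $T+\eta''$. The two factors $F$ and the factor $\hat g_{n-1}$ then have the arguments
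\[
T+\eta+\eta',\qquad-(T+\eta'+\eta''),\qquad T+\eta'',
\]
whose sum is $T+\eta$. Subadditivity of $\Psi$ gives the pointwise bounds
\be\label{rec}
\gamma_0\le\Gamma(T+\cdot),\qquad\gamma_n\le CK_1K_\kappa\gamma_{n-1}.
\ee

We need three norms. By the definition of $\delta$,
\be\label{window}
\int_{-R}^R\Gamma(T+\eta)^2d\eta\le\frac{2\pi R\,\delta^2}{\log^2(TR)}\qquad(R\ge\kappa).
\ee
Let $U_j=\{2^j\le1+|\eta|<2^{j+1}\}$ for $j\ge0$. Then $\nu_\kappa(\kappa U_k)=\log4$, and on $\kappa U_k$ the density of $\nu_\kappa$ is at most $(2^k\kappa)^{-1}$. Applying \eqref{window} on each of these sets and summing over $k$, we find
\be\label{n1}
\|\Gamma(T+\cdot)\|_{L^2(\nu_\kappa)}\le C\delta/\sqrt{\log T}.
\ee
Let $N_{jk}^2$ be the integral of $\Gamma(T+\eta+\eta')^2$ over $U_j\times\kappa U_k$ with respect to $\nu_1\times\nu_\kappa$, and put $R=\max(2^j,2^k\kappa)$. On this set $|\eta+\eta'|\le4R$, and one of the two densities is at most $1/R$. Integrating first in that variable and using \eqref{window}, we obtain
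\be
N_{jk}\le\frac{C\delta}{\log T+j+k}.
\ee
The $N_{jk}$ are the Hilbert--Schmidt norms of the blocks of our operators. By Hilbert's inequality the matrix $(1+j+k)^{-1}$ has norm $\pi$ on $\ell^2$, so
\be\label{n2}
\|K_\kappa\|_{L^2(\nu_\kappa)\to L^2(\nu_1)}=\|K_1\|_{L^2(\nu_1)\to L^2(\nu_\kappa)}\le C\delta.
\ee
Finally $dP_\kappa\le2^{-k}d\nu_\kappa$ on $\kappa U_k$, whence
\be\label{n3}
\|K_1\|^2_{L^2(\nu_1)\to L^2(P_\kappa)}\le\sum_{j,k}2^{-k}N_{jk}^2\le\frac{C\delta^2}{\log T}.
\ee

From \eqref{rec}, \eqref{n1} and \eqref{n2} we get
\[
\|K_\kappa\gamma_{n-1}\|_{L^2(\nu_1)}\le(C\delta)^{2n}/\sqrt{\log T}.
\]
Then \eqref{n3} gives $\|\gamma_n\|_{L^2(P_\kappa)}\le(C\delta)^{2n+1}/\log T$. For $\kappa=1$, the Cauchy--Schwarz inequality and \eqref{n1} give the same bound for $\gamma_n(0)$. Summing over $n\ge1$ for small $\delta$ proves \eqref{key1} and \eqref{key2}.

Now let $W$ be admissible. After changing $\psi$ on a bounded interval and adding a constant, we may suppose it nonnegative, increasing, concave and Lipschitz on $[0,\infty)$, with $\psi'\to0$. For $\tau>0$ put
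\be
\Psi_\tau(\xi)=\int_0^{|\xi|}\min(\psi',\tau).
\ee
This is a weight, because it is concave and increasing in $|\xi|$ and vanishes at zero. On $[0,\infty)$ the difference $\psi-\Psi_\tau$ is nondecreasing and eventually equal to a constant $m_\tau$. Since $m_\tau\ge\psi(\xi)-\tau\xi$ for every $\xi\ge0$, we have $m_\tau\to\infty$ as $\tau\to0$.

Suppose that $|F|\le AW$ for large $T$, and take $\Gamma=e^{\Psi_\tau}|F|$. By \eqref{env}, $\limsup D_\Gamma(T,1)\le4Ae^{-m_\tau}$, which is less than $\delta_0$ for small $\tau$. Then \eqref{key2} yields
\be
\limsup_{T\to\infty}\frac{|\beta-F|}{W}\le C_0(4A)^3e^{-2m_\tau}.
\ee
Letting $\tau\to0$, we conclude that $\beta=F+o(W)$. This proves \eqref{main} and one implication in \eqref{iff}.

For the other implication we know nothing about $F$ at the outset, and we first need two inequalities that require no smallness. Assume only that $\beta$ is bounded on the real axis. The first inequality is
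\be\label{poisson}
\log|\alpha(T+\ii\kappa)|^2\le\av{\beta}_{T,\kappa}^2\qquad(T\ \text{real},\ \kappa>0).
\ee
To prove it, note from \eqref{qp} that $N=|e^{u_r}q|^2+|e^{-u_r}p|^2$ satisfies
\[
N'\le\big(2|u_r'|+|\zeta|\cosh2(u-u_r)\big)N.
\]
It follows that
\[
\limsup_{\kappa\to\infty}\frac{\log|\alpha(\ii\kappa)|^2}{\kappa}\le\int_0^L\big(\cosh2(u-u_r)-1\big)dx,
\]
and the right side tends to zero with $r$. By \eqref{det} and the Phragm\'en--Lindel\"of theorem \cite{Boas}, $\alpha$ is bounded in the upper half-plane. So $\log|\alpha|^2$ is at most the Poisson integral of its boundary values $\log(1+|\beta|^2)\le|\beta|^2$, which is \eqref{poisson}.

The second inequality is
\be\label{start}
\av{F}_{0,\kappa}\le B\av{\beta}_{0,\kappa},\qquad B^2=1+\cosh^2({\rm osc}\,u),
\ee
where ${\rm osc}\,u=\sup u-\inf u$. Take $u$ smooth and $\zeta=\ii\kappa$. Then $a$ and $c$ are real and $a^2-c^2\ge1$, so we may write $c/a=\tanh\vartheta$. Equation \eqref{ac} gives
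\be\label{riccati}
\begin{aligned}
f&=\vartheta'+\kappa\sinh\vartheta\cosh\vartheta,\\
\log\alpha(\ii\kappa)^2&=2\kappa\int\sinh^2\vartheta\,dx.
\end{aligned}
\ee
The function $y=u-\vartheta$ starts at $u(-\infty)$ and obeys $y'=\frac12\kappa\sinh2(u-y)$. It cannot leave $[\inf u,\sup u]$, and so $|\vartheta|\le{\rm osc}\,u$. We take the Fourier transform of the first line of \eqref{riccati}, and use the Cauchy--Schwarz inequality and Plancherel's theorem to get
\[
\av{F}_{0,\kappa}^2\le2\kappa\!\int(\vartheta^2+\sinh^2\!\vartheta\cosh^2\!\vartheta)\,dx\le B^2\log\alpha(\ii\kappa)^2.
\]
By Fatou's lemma the inequality between the outer terms passes from $u_r$ to any $u$. Together with \eqref{poisson} it gives \eqref{start}.

Suppose now that $|\beta|\le AW$ for large $T$. By \eqref{env}, $d=D_\beta(T,1)$ tends to zero. Fix a large $T$. We may assume $d>0$, since otherwise $F=0$ by \eqref{start}. For $R\ge T$ the Poisson kernels at $\ii R$ and at $T+\ii R$ differ by a factor of at most $3$, so \eqref{start} implies
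\be
D_F(T,T)\le3Bd.
\ee
We now lower $\kappa$ from $T$ to $1$. On this interval $D_F(T,\kappa)$ is finite and continuous. Suppose that $D_F(T,\kappa)\le5Bd$. For $\kappa\le R\le T$ we apply \eqref{key1} at height $R$ with $\Psi=0$. By \eqref{poisson} the square root in it is at most $2\av{\beta}_{T,R}$. Hence, $d$ being small,
\[
\av{F}_{T,R}\log(TR)\le2d+2C_0(5Bd)^3\le3Bd.
\]
Thus $D_F(T,\kappa)\le5Bd$ implies $D_F(T,\kappa)\le3Bd$, and by continuity $D_F(T,1)\le3Bd$. We can now apply \eqref{key2} with $\Psi=0$, and we obtain
\be\label{weak}
F(T)=o(1/\log T).
\ee

It remains to improve \eqref{weak} to the rate $W$. Fix $\delta>0$ with $13\delta\le\delta_0$ and $C_0(13\delta)^3\le\delta$. Choose $T_0\ge e^4$ so large that $|\beta|\le AW$ beyond $T_0$ and
\be\label{T0}
\begin{gathered}
\sup_{\xi\ge\sqrt{T_0}}|F(\xi)|\log\xi\le\delta,\qquad2Ae^{-\psi(T_0)}\le\delta,\\
2\max(2\|F\|_\infty,3\delta)\,T_0^{-1/4}\log T_0\le\delta.
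\end{gathered}
\ee
Put $\tau=(\log2)/T_0$. Then $e^{\Psi_\tau}\le2$ on $[0,T_0]$. Since $\psi-\Psi_\tau$ is nondecreasing, we also have $e^{\Psi_\tau(T)}|\beta(T)|\log T\le\delta$ for $T\ge T_0$. For $s\ge0$ the function $\min(\Psi_\tau,s)$ is again a weight, and we set
\[
\Gamma_s=e^{\min(\Psi_\tau,s)}|F|,\qquad X(s)=\sup_{\xi\ge\sqrt{T_0}}\Gamma_s(\xi)\log\xi.
\]
We have $X(0)\le\delta$ and $X(s)\le X(s')\le e^{s'-s}X(s)$ for $s<s'$, so $X$ is finite and continuous.

Suppose that $X(s)\le3\delta$. Then $\|\Gamma_s\|_\infty\le\max(2\|F\|_\infty,3\delta)$, and \eqref{env} and \eqref{T0} give $D_{\Gamma_s}(T,1)\le13\delta$ for $T\ge T_0$. For these $T$, \eqref{key2} shows that
\[
\Gamma_s(T)\log T\le\delta+C_0(13\delta)^3\le2\delta.
\]
On $[\sqrt{T_0},T_0]$ the bound $2\delta$ follows from \eqref{T0}. Thus $X(s)\le3\delta$ implies $X(s)\le2\delta$, and by continuity $X(s)\le2\delta$ for all $s$. Letting $s\to\infty$, we find $|F|\le2\delta e^{m_\tau}W$ for large $T$. This completes the proof of \eqref{iff} and \eqref{main}.

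Next we examine the two ends of the range of rates. At the fast end nothing is lost by requiring $\psi/T\to0$. An entire function of exponential type that decays exponentially on the real axis vanishes identically \cite{Boas}. In view of \eqref{start}, exponential decay of either $\mu$ or $F$ occurs only for a constant ramp.

At the slow end the logarithm in \eqref{W} is a true threshold. {\em For $W=(\log T)^{-s}$, $0<s\le1$, there are a continuous ramp with $F=O(W)$ and times $T_n\to\infty$ such that}
\be\label{counter}
|F(T_n)|\sim W(T_n),\quad\frac{\beta(T_n)}{F(T_n)}\sim\cosh\big((\log T_n)^{1-s}\big).
\ee
For $s=1$ the formula \eqref{main} is therefore wrong by the factor $\cosh^21$ along $T_n$. For $s<1$ the variance is unbounded, although $F\to0$.

For the construction, take $T_1$ large and $T_{n+1}\ge5T_n$, with further conditions given below. Put $w_n=W(T_n)$, $r_n=T_n^{-1/2}$ and
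\be
\begin{aligned}
\rho_n(y)&=[\chi(4y)-\chi(y/r_n)]/y,\\
G_n(x)&=w_n(\rho_n+\ii\varphi_{r_n})(x-\tfrac12),\\
f_n(x)&=2\,{\rm Re}\,[e^{\ii T_nx}G_n(x)].
\end{aligned}
\ee
Since $\|G_n'\|_1=O(1/r_n)$, the primitive $\int_0^xf_n$ is uniformly $O(T_n^{-1/2})$. The sum $u$ of these primitives is continuous and satisfies $|u|\le1/4$, so it defines a ramp.

We have $\hat\rho_n(\xi)=-\ii\int_{r_n\xi}^{\xi/4}\hat\chi$. Hence $\hat G_n(0)=\ii w_n$ and $|\hat G_n(\xi)|\le Cw_n(1+r_n|\xi|)^{-2}$. It follows that $\hat f_n(\xi)$ is $O(w_n)$ on $[T_n/2,2T_n]$ and $O((\xi T_n)^{-1/2})$ for all other $\xi>0$. Summing over $n$ gives $F=O(W)$ and $F(T_n)=\ii w_n+O(T_n^{-1/2})$.

To find $\beta(T_n)$, first keep only $f=f_1+\dots+f_n$. The vector $(a,e^{-\ii T_nx}c)$ solves a linear system whose matrix has zero diagonal and is Hermitian, with lower left entry $G_n+e_n$, where
\[
e_n=G_n^*e^{-2\ii T_nx}+e^{-\ii T_nx}(f_1+\dots+f_{n-1}).
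\]
Write this matrix correspondingly as ${\cal G}+{\cal E}'$, with ${\cal E}(0)=0$. As $T_n\to\infty$ with the earlier times fixed, $\|{\cal E}\|_\infty=O(T_n^{-1/2})$ and $\Lambda=\|G_n\|_1+\|e_n\|_1=o(\log T_n)$. The fundamental matrices $Y$ of the system and $Y_0$ of ${\cal G}$ alone satisfy
\[
\big(Y_0^{-1}(1-{\cal E})Y\big)'=Y_0^{-1}\big({\cal G}{\cal E}-{\cal E}({\cal G}+{\cal E}')\big)Y.
\]
So $\|Y-Y_0\|\le(1+2\Lambda)e^{3\Lambda}\|{\cal E}\|_\infty\le T_n^{-1/4}$ if $T_n$ is large enough. At a fixed time, $\beta$ depends continuously on $u$ in the uniform norm. We choose each later $T_m$ so large that adding $f_m$ changes $\beta(T_n)$ by at most $2^{-m}T_n^{-1/4}$ for all $n<m$.

The function $G_n$ is real, then imaginary, then real on three consecutive intervals. In terms of the Pauli matrices,
\[
Y_0(1)=e^{\ell\sigma_1}e^{w_n\sigma_2}e^{-\ell\sigma_1},\qquad\ell=w_n\log\frac1{4r_n}.
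\]
The lower left entry is $\ii\sinh w_n\cosh2\ell$, and $2\ell=(\log T_n)^{1-s}+o(1)$. This proves \eqref{counter}.

Growth of $\mu$ while $F$ decays requires infinite variation. In fact, {\em for a ramp of bounded variation, and in particular for every monotone ramp, $\mu\to0$ if and only if $F\to0$.} Here $du$ is a finite measure, and
\[
\av{F}_{0,\kappa}^2=\iint e^{-\kappa|x-y|}du(x)\,du(y)
\]
tends, as $\kappa\to\infty$, to the sum of the squared jumps of $u$. Under either condition this limit is zero, directly or by \eqref{start}. So $u$ is continuous, and \eqref{ac} and \eqref{energy} hold in the Stieltjes sense. With $\zeta=T+\ii\kappa$ and $b=e^{-\ii Tx}c$, the system is
\be\label{stieltjes}
da=e^{\ii Tx}b\,du,\qquad db=-\kappa b\,dx+e^{-\ii Tx}a\,du.
\ee
For $\kappa=0$ or $1$, Gronwall's inequality shows that $a$ and $b$ are bounded and equicontinuous on $[0,L]$, uniformly in $T$.

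If $F\to0$, then $\int v\,e^{-\ii Tx}du\to0$ for every trigonometric polynomial $v$. By density the convergence holds uniformly on compact subsets of $C[0,L]$. For $\kappa=0$ the functions $a$ lie in such a subset, so $\beta=\int a\,e^{-\ii Tx}du\to0$.

Conversely, let $\beta\to0$ and take $\kappa=1$. By \eqref{energy} and \eqref{poisson}, $b\to0$ in $L^2$. By equicontinuity $b\to0$ uniformly on $[0,L]$, and then $a\to1$ uniformly. Integrating the second equation in \eqref{stieltjes} over $[0,L]$ gives $F\to0$.

For example, let $u$ be one quarter of the Cantor function. Then $|F(2\pi3^n)|$ is a nonzero constant, so the action is not an adiabatic invariant of this continuous monotone ramp.

We conclude that the decay of the variance determines the smoothness of the ramp. If $\mu^2=O(T^{-2(m+1)})$, then $F=O(T^{-m-1})$ by \eqref{iff}. Fourier inversion shows that $u$ is of class $C^m$, and hence so is $\Omega$. The $m$ continuous derivatives assumed in \cite{RR} are thus necessary for their law, among all measurable ramps. The change of variables \eqref{xu} also preserves the classes $C^\infty$ and Gevrey, which are characterized by Fourier decay. Therefore $\mu$ decays faster than every power exactly when $\Omega$ is $C^\infty$. For $s>1$, $\mu=O(\exp(-kT^{1/s}))$ with some $k>0$ exactly when $\Omega$ is of Gevrey order $s$. We have not treated ramps of infinite duration, and we leave open whether $\mu=O(W)$ still implies $F=O(W)$ for rates that are not $o(1/\log T)$.

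\end{document}
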